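\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Remark}{\bf Remark}[section]
\newtheorem{Definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{$\Box$\par\vspace{7pt}}

\begin{document}

\title{Pointwise estimates and asymptotic behavior for the Hamilton--Jacobi
equation with critical fractional viscosity and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$
\partial_tu+(-\Delta)^{1/2}u=|\nabla u|^p,\qquad x\in\R^N,\quad t>0,
$$
with $p>1$ and a bounded, uniformly continuous initial function $u_0$ of any
size. We prove that, if $u_0\ge0$, then for $t\ge\|u_0\|_{L^\infty}$ the solution
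is pointwise comparable to the Poisson integral of the least $1$-Lipschitz
majorant of $u_0$, with constants depending only on $N$ and $p$. It is asymptotic
in $L^1$ to a multiple of the Poisson kernel if and only if this majorant is
integrable. For data of arbitrary sign we show that every conclusion of the
small data theorem of Iwabuchi and Kawakami holds without smallness.
The method also proves a conjecture of Karch and Woyczy\'nski on the growth of
mass for the operator $(-\Delta)^{\alpha/2}$ with $1<\alpha<2$.
\end{abstract}

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{HJ}
\left\{
\begin{array}{ll}
\partial_tu+(-\Delta)^{\alpha/2}u=|\nabla u|^p, & x\in\R^N,\quad t>0,\vspace{5pt}\\
u(x,0)=u_0(x), & x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $p>1$ and $\alpha\in(0,2]$. Our main concern is the critical
order $\alpha=1$, for which we describe the large time behavior with no
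restriction on the size of $u_0$.
\vspace{5pt}

For $\alpha>1$ the size of $u_0$ can matter. Let
$u_0\in L^1\cap W^{1,\infty}$ be nonnegative and nontrivial. Then the mass of
the solution increases to the possibly infinite limit
\begin{equation}\label{mass}
C_*:=\int_{\R^N}u_0\,dx+M,\qquad
M:=\int_0^\infty\!\!\int_{\R^N}|\nabla u|^p\,dx\,dt.
\end{equation}
If $\alpha=2$, then $C_*$ is always finite for $p\ge2$, while for
$(N+2)/(N+1)<p<2$ it is finite for small data and infinite for some large data
(see \cite{BKL,LS}). For $\alpha\in(1,2)$, Karch and Woyczy\'nski \cite{KW}
obtained the following.
\begin{itemize}
\item[(a)] If $p\le(N+\alpha)/(N+1)$, then $C_*=\infty$.
\item[(b)] If $p>(N+\alpha)/(N+1)$ and $u_0$ is small, then $C_*<\infty$.
\end{itemize}
They conjectured \cite[Remark~2.4]{KW} that smallness in (b) is needed for
$p<\alpha$ and is superfluous for $p\ge\alpha$.
\vspace{5pt}

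For $\alpha=1$ the diffusion has the same order as the nonlinearity. For
$u_0\in W^{1,\infty}$, Droniou and Imbert \cite{DI} constructed a global
viscosity solution, and Silvestre \cite{Si} proved that it is classical for
$t>0$. Later regularity results for coercive Hamiltonians include
\cite{BLT,CLLT}. The decay of solutions was studied by Iwabuchi and Kawakami
\cite[Theorem~1.1]{IK}. They assumed that
\begin{equation}\label{small}
u_0\in B^1_{r,1}\cap B^1_{\infty,1}\quad\mbox{for some }r\in[1,\infty],
\qquad \|u_0\|_{\dot B^1_{\infty,1}}\le\delta(N,p),
\end{equation}
and obtained a global mild solution in
$C([0,\infty);B^1_{q,1})\cap L^1(0,\infty;\dot B^2_{q,1})$, $q\in[r,\infty]$,
which decays at the linear rates. It is asymptotic to the linear solution if
$1<r<\infty$, and to $C_*$ times the Poisson kernel if $r=1$.

When $N=1$ and $p=2$, the function $-2\partial_xu$ solves the critical Burgers
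equation. For that equation large data were treated by Miao and Wu \cite{MW}
and by Iwabuchi \cite{Iw}, who proved convergence to a multiple of the Poisson
kernel. This describes $\partial_xu$ at the order of
$\int\partial_xu_0\,dx$, which vanishes for decaying $u_0$, and it gives no
bound for the mass of $u$. To our knowledge, the asymptotics in \cite{IK} have
not been established for large data.

We remove the smallness condition from \eqref{small}. We also replace the
Besov condition by one that is necessary and sufficient for nonnegative data.
\vspace{5pt}

The following notation is used. We put $\cL:=-(-\Delta)^{1/2}$, so that
$e^{t\cL}f=P_t*f$, where
$$
P_t(x):=c_N\,t\,(t^2+|x|^2)^{-(N+1)/2},\qquad P:=P_1,\qquad \int_{\R^N}P\,dx=1.
$$
The space of bounded uniformly continuous functions on $\R^N$ is denoted by
$BUC$. For $f\in BUC$ we put $f^\pm:=\max\{\pm f,0\}$ and
$$
f^\sharp(x):=\sup_{y\in\R^N}\big\{f^+(y)-|x-y|\big\}.
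$$
This is the least $1$-Lipschitz majorant of $f^+$. By a {\it mild solution} of
\eqref{HJ} with $\alpha=1$ we mean a function $u\in C([0,\infty);BUC)$ with
$\nabla u\in C((0,\infty);BUC)$ such that, pointwise,
\begin{equation}\label{mild}
u(t)=e^{t\cL}u_0+\int_0^te^{(t-\tau)\cL}|\nabla u(\tau)|^p\,d\tau,\qquad t>0.
\end{equation}

Our first theorem compares $u$ pointwise with solutions of the linear equation.

\begin{Theorem}\label{T1}
Let $N\ge1$, $p>1$, $\alpha=1$ and $u_0\in BUC$, $u_0\not\equiv0$. Put
$g:=u_0^\sharp+u_0^-$.
\begin{itemize}
\item[\rm(i)] There is a unique mild solution $u$. It is classical for $t>0$, and
\begin{equation}\label{grad}
u(x,t)+(p-1)\,t\,|\nabla u(x,t)|^p\le\sup u_0,\qquad x\in\R^N,\quad t>0.
\end{equation}
\item[\rm(ii)] There is a constant $C=C(N,p)$ such that, in $\R^N$,
\begin{equation}\label{upper}
|u(t)|\le Ce^{t\cL}g\quad\mbox{for }t>0,\qquad
t|\nabla u(t)|\le Ce^{t\cL}g\quad\mbox{for }t\ge2\|u_0\|_{L^\infty}.
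\end{equation}
If $u_0\ge0$, then
\begin{equation}\label{two}
C^{-1}e^{t\cL}u_0^\sharp\le u(t)\le Ce^{t\cL}u_0^\sharp
\qquad\mbox{for }t\ge\|u_0\|_{L^\infty}.
\end{equation}
\item[\rm(iii)] If $\|\nabla u_0\|_{L^\infty}\le K<\infty$, then
\begin{equation}\label{lip}
|u(t)|+t|\nabla u(t)|\le C(N,p,K)\,e^{t\cL}|u_0|\qquad\mbox{for all }t>0.
\end{equation}
\end{itemize}
\end{Theorem}

These estimates identify the condition
\begin{equation}\label{cond}
P*g\in L^r
\end{equation}
as the right one for decay. For $r=1$ it says that $u_0$ and $u_0^\sharp$ are
integrable.

\begin{Theorem}\label{T2}
Let $u_0$, $g$ and $u$ be as in Theorem~{\rm\ref{T1}}, and let
$r\in[1,\infty]$ and $j\in\{0,1\}$.
\begin{itemize}
\item[\rm(i)] Every $u_0\in L^r\cap W^{1,\infty}$ satisfies \eqref{cond}.
Whenever \eqref{cond} holds,
\begin{equation}\label{decay}
\|\nabla^ju(t)\|_{L^q}\le C(N,p)\,t^{-N(\frac1r-\frac1q)-j}\|P*g\|_{L^r}
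\end{equation}
for all $q\in[r,\infty]$ and $t\ge2\max\{1,\|u_0\|_{L^\infty}\}$.
\item[\rm(ii)] If $u_0\ge0$ and \eqref{cond} fails, then $u(t)\notin L^r$ for
every $t>0$.
\item[\rm(iii)] If \eqref{cond} holds with $r=1$, then the number $C_*$ in
\eqref{mass} is finite and
\begin{equation}\label{poisson}
\lim_{t\to\infty}t^{N(1-\frac1q)+j}\|\nabla^j[u(t)-C_*P_t]\|_{L^q}=0,
\qquad q\in[1,\infty].
\end{equation}
If moreover $u_0\ge0$, then
$C^{-1}\|u_0^\sharp\|_{L^1}\le C_*\le C\|u_0^\sharp\|_{L^1}$ with $C=C(N,p)$.
\end{itemize}
\end{Theorem}

The next theorem contains the conclusions of \cite[Theorem~1.1]{IK}, for data
of any size.

\begin{Theorem}\label{T3}
Let $r\in[1,\infty]$, $u_0\in B^1_{r,1}\cap B^1_{\infty,1}$ and $j\in\{0,1\}$.
Let $u$ be the solution given by Theorem~{\rm\ref{T1}}.
\begin{itemize}
\item[\rm(i)] For all $q\in[r,\infty]$ and $\beta\in[0,1)$ we have
$u\in C([0,\infty);B^1_{q,1})$ and
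\begin{gather}
\sup_{t\ge0}\,(1+t)^{N(\frac1r-\frac1q)+j}\|\nabla^ju(t)\|_{L^q}<\infty,\label{B1}\\
\int_0^\infty(1+t)^{N(\frac1r-\frac1q)+\beta}\|u(t)\|_{\dot B^2_{q,1}}\,dt<\infty.
\label{B2}
\end{gather}
\item[\rm(ii)] As $t\to\infty$, the nonlinear part of $u$ behaves as follows.
\begin{itemize}
\item[\rm(a)] If $r\le p$, then $M<\infty$ and, for $q\in[1,\infty]$,
\begin{equation}\label{A1}
t^{N(1-\frac1q)+j}\|\nabla^j[u(t)-e^{t\cL}u_0-MP_t]\|_{L^q}\to0.
\end{equation}
\item[\rm(b)] If $p<r<\infty$, then, for $q\in[r/p,\infty]$,
\begin{equation}\label{A2}
t^{N(\frac pr-\frac1q)+j}\|\nabla^j[u(t)-e^{t\cL}u_0]\|_{L^q}\to0.
\end{equation}
\end{itemize}
\end{itemize}
\end{Theorem}

The last theorem confirms the conjecture of Karch and Woyczy\'nski for the
problem \eqref{HJ}.

\begin{Theorem}\label{T4}
Let $N\ge1$, $p>1$, $\alpha\in(1,2)$ and $0\le u_0\in L^1\cap W^{1,\infty}$.
Let $u$ be the solution of \eqref{HJ}.
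\begin{itemize}
\item[\rm(i)] If $p\ge\alpha$, then $C_*<\infty$.
\item[\rm(ii)] If $p<\alpha$ and $u_0\ge1$ on a ball of radius
$R_0=R_0(N,p,\alpha)$, then $C_*=\infty$ and $\|u(t)\|_{L^\infty}\ge1/2$ for all
$t>0$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{R1}
{\rm(i)} For $\alpha=1$ the equation is invariant under
\begin{equation}\label{scale}
u(x,t)\mapsto\lambda^{-1}u(\lambda x,\lambda t),\qquad\lambda>0,
\end{equation}
and so are the estimates of Theorem~{\rm\ref{T1}}. Hence large data cannot be
reduced to \eqref{small} by scaling.
\vspace{5pt}\newline
{\rm(ii)} Lipschitz continuity in Theorem~{\rm\ref{T2}-(i)} cannot be weakened
to H\"older continuity. With $e_1=(1,0,\dots,0)$, the function
$$
u_0(x)=\sum_{k\ge3}\Big(k^{-\frac1{N+1}}-(\log k)^2|x-4ke_1|\Big)^+
$$
is integrable and uniformly H\"older continuous of every order less than $1$.
But $u_0^\sharp(x)\ge(k^{-1/(N+1)}-|x-4ke_1|)^+$ for each $k$, so
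$\|u_0^\sharp\|_{L^1}\ge c\sum_kk^{-1}=\infty$. The solution has infinite mass
at every positive time.
\vspace{5pt}\newline
{\rm(iii)} For $1<r<\infty$ and small data, it is shown in {\rm\cite{IK}} that
$$
t^{N(\frac1r-\frac1q)+j}\|\nabla^j[u(t)-e^{t\cL}u_0]\|_{L^q}
=O\big(t^{-\frac Nr(\min\{p,r\}-1)}\big).
$$
Since $M>0$, \eqref{A1} shows that this rate is exact for $r\le p$ and gives the
profile. For $r>p$, \eqref{A2} improves $O$ to $o$. In \eqref{poisson} one may
write $P_{t+1}$ for $P_t$, as is done in {\rm\cite{IK}}.
\vspace{5pt}\newline
{\rm(iv)} We do not claim that \eqref{cond} is necessary for sign-changing
data. The conjecture in {\rm\cite{KW}} also concerns perturbations of
$(-\Delta)^{\alpha/2}$ by other L\'evy operators, which we do not treat.
\end{Remark}

The main new step is the explicit supersolution in Proposition~\ref{Psuper}. It
is a concave function of a Poisson integral and plays the role that the
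Hopf--Cole transformation has for $\alpha=p=2$. The lower bound in \eqref{two}
comes from the fact that a peak of height $a$, however narrow, spreads to width
$a$ within time $a$.

Section~2 collects linear estimates and consequences of the maximum principle.
Theorem~\ref{T1} is proved in Section~3. Section~4 contains the decay estimates
and the Besov regularity, and Section~5 the asymptotic profiles.
Theorem~\ref{T4} is proved in Section~6.

\section{Preliminary}
We write $f_1\preceq f_2$ if $f_1\le Cf_2$ with $C$ independent of the space and
time variables and of dyadic indices, and $f_1\asymp f_2$ if also
$f_2\preceq f_1$. Further independence is stated where it is needed. We put
$$
\Lambda^\alpha:=(-\Delta)^{\alpha/2},\qquad H(\xi):=|\xi|^p,\qquad p':=p/(p-1).
$$
We fix $\zeta\in C_0^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on
$B(0,1/2)$.

\begin{Definition}
Let $\phi\in\mathcal S(\R^N)$ satisfy
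${\rm supp}\,\widehat\phi\subset\{1/2\le|\xi|\le2\}$ and
$\sum_{k\in\mathbb Z}\widehat\phi(2^{-k}\xi)=1$ for $\xi\ne0$. Put
$\phi_k:=2^{kN}\phi(2^k\cdot)$. For $s>0$ and $q\in[1,\infty]$, let
$$
\|f\|_{\dot B^s_{q,1}}:=\sum_{k\in\mathbb Z}2^{sk}\|\phi_k*f\|_{L^q},\qquad
\|f\|_{B^s_{q,1}}:=\|f\|_{L^q}+\|f\|_{\dot B^s_{q,1}}.
$$
\end{Definition}
We use the following standard facts (see \cite{T}). We have
$\|\phi_k*\nabla f\|_{L^q}\asymp2^k\|\phi_k*f\|_{L^q}$ and
$B^1_{q,1}\subset W^{1,q}$. If $f\in B^1_{\infty,1}$, then $f,\nabla f\in BUC$.
Multiplication by a function in $W^{2,\infty}$ is bounded on $B^1_{q,1}$.
Finally, $B^1_{r,1}\cap B^1_{\infty,1}\subset B^1_{q,1}$ for $q\ge r$.
\vspace{5pt}

Let $\kappa:=(N+1)/2$. The formula for $P_t$ gives
\begin{gather}
t|\nabla P_t|\le\kappa P_t,\qquad t^2|\nabla^2P_t|\preceq P_t,\label{P1}\\
P_s(x+y)\asymp P_t(x)\qquad\mbox{for }|y|\le2t,\quad t/2\le s\le2t,\label{P2}\\
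\|\nabla^je^{t\cL}f\|_{L^q}\preceq t^{-N(\frac1r-\frac1q)-j}\|f\|_{L^r}
\qquad\mbox{for }1\le r\le q\le\infty,\quad j=0,1.\label{P3}
\end{gather}
The Poisson integral of any nonnegative bounded function inherits \eqref{P1}
and \eqref{P2}. For $\gamma\in(0,1)$ we introduce a pointwise H\"older norm at
scale $t$:
$$
[f]_t(x):=|f(x)|+\sup_{0<|y|\le t}\Big(\frac t{|y|}\Big)^\gamma|f(x+y)-f(x)|.
$$
Since $|f(x+y)|\le[f]_t(x)$ for $|y|\le t$, we have
\begin{equation}\label{power}
\big[|f|^p\big]_t\le p\,[f]_t^p .
\end{equation}

\begin{Lemma}\label{Lsch}
Let $0\le f\in L^\infty$, $h(t):=e^{t\cL}f$ and $t>0$. Let $F$ be continuous,
with $t[F(\tau)]_\tau\le h(t)$ in $\R^N$ for all $\tau\in[t/2,t]$. Then
$V:=\int_{t/2}^te^{(t-\tau)\cL}F(\tau)\,d\tau$ satisfies
$$
|V|+t[\nabla V]_t\le C(N,\gamma)\,h(t)\qquad\mbox{in }\R^N.
$$
\end{Lemma}
\begin{pf}
By scaling we may take $t=1$. The bound for $|V|$ follows from \eqref{P2}. Let
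$\sigma:=1-\tau\in(0,1/2]$ and $i\in\{1,2\}$. Since $\nabla^iP_\sigma$ has mean
zero, \eqref{P1} gives
$$
|\nabla^ie^{\sigma\cL}F(\tau)|(x)\preceq
\sigma^{-i}\int_{\R^N}P_\sigma(y)|F(x-y,\tau)-F(x,\tau)|\,dy .
$$
For $|y|\le1/2$ the difference is at most $2|y|^\gamma h(x,1)$, and
$\int P_\sigma(y)|y|^\gamma dy\preceq\sigma^\gamma$. For $|y|>1/2$ it is at most
$h(x-y,1)+h(x,1)$, and $P_\sigma(y)\preceq\sigma P(y)$. As
$h(x,2)\preceq h(x,1)$, we obtain
$$
|\nabla^ie^{\sigma\cL}F(\tau)|(x)\preceq\sigma^{\gamma-i}h(x,1).
$$
Hence $|\nabla V|\preceq h(1)$. For $|y|\le1$, using \eqref{P2} again, we get
$$
|\nabla V(x+y)-\nabla V(x)|\preceq
h(x,1)\int_0^{1/2}\min\{\sigma^{\gamma-1},|y|\sigma^{\gamma-2}\}\,d\sigma
\preceq|y|^\gamma h(x,1).
$$
This proves the lemma.
\end{pf}

In the next definition and the two lemmas after it, $\alpha\in[1,2)$.

\begin{Definition}
A function $w\in C([0,\infty);BUC)\cap C^1(\R^N\times(0,\infty))$ is called
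admissible if $\nabla w$ is bounded on $\R^N\times[s,T]$ whenever
$0<s<T<\infty$, and if for each $t>0$ the function $\nabla w(t)$ is locally
H\"older continuous of some order greater than $\alpha-1$.
\end{Definition}
For admissible $w$ and $t>0$, the expressions
$$
\Lambda^\alpha w(x)=c_{N,\alpha}\,{\rm p.v.}\!\int_{\R^N}
\frac{w(x)-w(x+y)}{|y|^{N+\alpha}}\,dy,\qquad
E[w]:=\partial_tw+\Lambda^\alpha w-|\nabla w|^p
$$
are defined pointwise. We need the usual maximum principle in the following
form.

\begin{Lemma}\label{Lmax}
Let $v,w$ be admissible, $0\le s<T$, $A\ge0$, and $f\in C((s,T])\cap L^1(s,T)$.
\begin{itemize}
\item[\rm(i)] If $\partial_tw+\Lambda^\alpha w\le A|\nabla w|+f(t)$ for
$s<t\le T$, then $\sup w(T)\le\sup w(s)+\int_s^Tf\,dt$.
\item[\rm(ii)] If $E[v]\le E[w]+f(t)$ for $s<t\le T$, then
$\sup(v-w)(T)\le\sup(v-w)(s)+\int_s^Tf\,dt$.
\item[\rm(iii)] Let $\alpha=1$. If $|\partial_tw-\cL w|\le A|\nabla w|$ for $t>0$
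and $w(0)$ has modulus of continuity $\omega_0$, then
$$
\|w(t)-w(0)\|_{L^\infty}\le2\omega_0(\sqrt t)+C(N,A)\|w(0)\|_{L^\infty}\sqrt t .
$$
\end{itemize}
\end{Lemma}
\begin{pf}
Let $\chi(x):=(1+|x|^2)^{1/4}$ and
$B>A\|\nabla\chi\|_{L^\infty}+\|\Lambda^\alpha\chi\|_{L^\infty}$. For
$\varepsilon>0$ the function $w-\int_s^tf-\varepsilon(\chi+Bt)$ attains its
maximum over $\R^N\times[s,T]$. At a maximum point with $t>s$ we would have
$\partial_tw\ge f+\varepsilon B$, $\nabla w=\varepsilon\nabla\chi$ and
$\Lambda^\alpha w\ge\varepsilon\Lambda^\alpha\chi$, contrary to the hypothesis
of (i). So the maximum is attained at $t=s$, and (i) follows as
$\varepsilon\to0$.

For (ii), apply (i) to $v-w$ on $[s',T]$ with $s'>s$, where both gradients are
bounded, and let $s'\to s$.

For (iii), let $w_\ell$ be a mollification of $w(0)$ at scale $\ell$. Then
$|w_\ell-w(0)|\le\omega_0(\ell)$ and
$|\nabla w_\ell|+|\cL w_\ell|\le C\ell^{-1}\|w(0)\|_{L^\infty}$. Apply (i) to
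$\pm(w-w_\ell)$ on $[0,t]$ and take $\ell=\sqrt t$.
\end{pf}

For $\alpha=2$, gradient bounds of order $t^{-1/p}$ are due to \cite{BL,GGK}, and
for $\alpha=p=2$ the inequality \eqref{grad} is Hamilton's estimate \cite{H} for
the caloric function $e^u$. The proof below needs only comparison and
translation invariance. It uses the familiar device of comparing a solution
with a multiple of itself.

\begin{Lemma}\label{Lgrad}
Let $u$ be admissible, with $E[u]=0$ and $u(0)=u_0$.
\begin{itemize}
\item[\rm(i)] The inequality \eqref{grad} holds.
\item[\rm(ii)] Let $\rho\in C([0,\infty))\cap C^1((0,\infty))$ be positive and
nondecreasing. If $u_0\ge\zeta(\cdot/\rho(0))$, then
$$
u(x,t)\ge\zeta\Big(\frac x{\rho(t)}\Big)
-\int_0^t\Big(\rho'(\tau)^{p'}+\|\Lambda^\alpha\zeta\|_{L^\infty}
\rho(\tau)^{-\alpha}\Big)d\tau .
$$
\end{itemize}
\end{Lemma}
\begin{pf}
For (i) we subtract a constant and assume $\sup u_0=0$. Let $H^*$ be the
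Legendre transform of $H$. For $\lambda>1$ and $\eta\in\R^N$ put
$$
v(x,t):=\lambda u\big(x+(\lambda^{p-1}-1)t\eta,t\big)
-(\lambda^p-\lambda)\,t\,H^*(\eta).
$$
With $\nabla u$ evaluated at the shifted point, we have
$$
\partial_tv+\Lambda^\alpha v
=\lambda H(\nabla u)+(\lambda^p-\lambda)\big(\eta\cdot\nabla u-H^*(\eta)\big)
\le\lambda^pH(\nabla u)=H(\nabla v).
$$
Since $v(0)=\lambda u_0\le u_0$, Lemma~\ref{Lmax} gives $v\le u$. Equality holds
at $\lambda=1$, and differentiation in $\lambda$ there yields
$$
u+(p-1)t\big(\eta\cdot\nabla u-H^*(\eta)\big)\le0 .
$$
Taking the supremum over $\eta$ proves (i).

For (ii) let $v:=\zeta(x/\rho(t))$. On its support $|x|\le\rho$, so
$\partial_tv\le\rho'|\nabla v|\le|\nabla v|^p+(\rho')^{p'}$. Thus
$E[v]\le(\rho')^{p'}+\|\Lambda^\alpha\zeta\|_{L^\infty}\rho^{-\alpha}$, and
Lemma~\ref{Lmax}-(ii) applies.
\end{pf}

From here to the end of Section~5 we take $\alpha=1$. We quote the existence
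result of \cite{DI} together with the regularity results of
\cite[Lemma~4.1, Theorems~6.1 and~6.2]{Si}.

\begin{Proposition}\label{PSi}
Let $u_0\in W^{1,\infty}$ and $\|\nabla u_0\|_{L^\infty}\le K$. Then \eqref{HJ}
has a bounded continuous solution $u$ on $\R^N\times[0,\infty)$ which is
classical for $t>0$ and satisfies $|\nabla u|\le K$. The derivatives
$\partial_tu$ and $\nabla u$ are bounded and H\"older continuous on
$\R^N\times[s,T]$ for $0<s<T$. There are $\gamma\in(0,1/2)$ and $C$, depending
only on $N$, $p$ and $K$, such that
\begin{equation}\label{holder}
|\nabla u(x,t)-\nabla u(y,\tau)|\le
C\Big(\frac{|x-y|+t-\tau}t\Big)^{2\gamma},\qquad 0<t/2\le\tau\le t .
\end{equation}
\end{Proposition}
The proofs of Lemma~\ref{Lmax}-(i) and (iii) use only boundedness and continuity
at the initial time. Hence (iii) applies to $u$ and shows that $u(t)\to u_0$
uniformly, so $u$ is admissible. From now on $[\,\cdot\,]_t$ is formed with the
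exponent $\gamma$ of Proposition~\ref{PSi}.

\section{Existence of global-in-time solutions and pointwise estimates}
This section is occupied by the proof of Theorem~\ref{T1}.
\vspace{5pt}

\begin{pf}[Proof of Theorem~\ref{T1}-(i)]
Take $u_{0,n}\in W^{1,\infty}$ converging uniformly to $u_0$, and let $u_n$ be
given by Proposition~\ref{PSi}. By Lemma~\ref{Lmax}-(ii), $u_n$ converges
uniformly to some $u\in C([0,\infty);BUC)$ with
$\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}$. By Lemma~\ref{Lgrad}-(i),
\begin{equation}\label{grad2}
\|\nabla u(s)\|_{L^\infty}^p\le\frac{2\|u_0\|_{L^\infty}}{(p-1)s},\qquad s>0.
\end{equation}
Comparing $u_n(s+\cdot)$ with the solution of Proposition~\ref{PSi} that starts
from $u(s)$, we see that the latter equals $u(s+\cdot)$. Hence $u$ is
admissible, $E[u]=0$, $\nabla u\in C((0,\infty);BUC)$, and \eqref{grad} holds.
Differentiating $\tau\mapsto e^{(t-\tau)\cL}u(\tau)$, we get
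\begin{equation}\label{duh}
u(t)=e^{(t-s)\cL}u(s)+\int_s^te^{(t-\tau)\cL}|\nabla u(\tau)|^p\,d\tau,
\qquad0<s<t.
\end{equation}
Monotone convergence as $s\to0$ gives \eqref{mild}.

Let $v$ be any mild solution. By Tonelli's theorem it satisfies \eqref{duh}.
Its mollification $v_\ell$ in $x$ is therefore admissible after any positive
shift in time, and
$$
E[v_\ell]=(|\nabla v|^p)_\ell-|\nabla v_\ell|^p .
$$
This tends to $0$ uniformly on $\R^N\times[s,t]$ as $\ell\to0$, because
$\nabla v\in C([s,t];BUC)$. Lemma~\ref{Lmax}-(ii) gives
$\|v(t)-u(t)\|_{L^\infty}\le\|v(s)-u(s)\|_{L^\infty}$. Letting $s\to0$ shows that
$v=u$.
\end{pf}

We now construct the supersolution. The inequality \eqref{CC} used for it is
the pointwise convexity inequality of C\'ordoba and C\'ordoba \cite{CC} (see
also \cite{DI}).

\begin{Proposition}\label{Psuper}
Let $0\le f\in W^{1,\infty}$ and $\|\nabla f\|_{L^\infty}\le K$ with $K>0$. If
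$u_0\in BUC$ and $u_0\le f$, then
\begin{equation}\label{super}
e^{t\cL}u_0\le u(t)\le\exp\big(p'\kappa K^{p-1}\big)\,e^{t\cL}f,\qquad t>0.
\end{equation}
\end{Proposition}
\begin{pf}
The first inequality follows from \eqref{mild}. For the second we may assume
$f\not\equiv0$, since otherwise $u\le0$. Define $\Phi$ on $[0,K/\kappa]$
parametrically by
$$
s=\frac z\kappa\exp\big(-p'\kappa(K^{p-1}-z^{p-1})\big),\qquad
\Phi(s)=\frac z\kappa+z^p,\qquad0\le z\le K,
$$
and put $\Phi(s):=s+K^p$ for $s\ge K/\kappa$. Since
$$
\frac{ds}{dz}=\Big(\frac1\kappa+pz^{p-1}\Big)
\exp\big(-p'\kappa(K^{p-1}-z^{p-1})\big),
$$
we have $\Phi'(s)=\exp(p'\kappa(K^{p-1}-z^{p-1}))$ and $\kappa s\Phi'(s)=z$ on
$[0,K/\kappa]$. Thus $\Phi\in C^1([0,\infty))$ is concave, $\Phi'\ge1$ is locally
Lipschitz on $(0,\infty)$, and
\begin{gather}
s\le\Phi(s)\le\min\big\{s+K^p,\ s\exp(p'\kappa K^{p-1})\big\},\label{Phi1}\\
\Phi(s)-s\Phi'(s)=\big(\Phi'(s)\min\{\kappa s,K\}\big)^p\label{Phi2}
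\end{gather}
for all $s\ge0$.

Let $h:=e^{t\cL}f>0$, $s:=h/t$ and
$$
U(x,t):=t\,\Phi\big(h(x,t)/t\big).
$$
By \eqref{Phi1} we have $h\le U\le h+K^pt$, so $U$ is admissible with $U(0)=f$.
By concavity,
$$
U(x,t)-U(x+y,t)\ge\Phi'(s(x,t))\big(h(x,t)-h(x+y,t)\big),
$$
and therefore
\begin{equation}\label{CC}
-\cL U\ge-\Phi'(s)\,\cL h .
\end{equation}
Moreover $\partial_tU=\Phi(s)-s\Phi'(s)+\Phi'(s)\partial_th$, and
$|\nabla h|\le\min\{\kappa s,K\}$ by \eqref{P1}. Using \eqref{Phi2} we conclude
that
$$
\partial_tU-\cL U\ge\Phi(s)-s\Phi'(s)\ge\big(\Phi'(s)|\nabla h|\big)^p
=|\nabla U|^p .
$$
Lemma~\ref{Lmax}-(ii) gives $u\le U$, and \eqref{Phi1} yields \eqref{super}.
\end{pf}

To estimate the gradient we distinguish two regions. Where $t^{-1}e^{t\cL}|u_0|$
is small, $\nabla u$ is small and the nonlinearity is a perturbation. Elsewhere
the Lipschitz bound suffices.

\begin{Proposition}\label{Pgrad}
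Let $u_0\in W^{1,\infty}$ and $\|\nabla u_0\|_{L^\infty}\le K$. Then
\begin{equation}\label{D}
|u(t)|\le Ce^{t\cL}|u_0|,\qquad
[\nabla u(t)]_t\le C\min\big\{1,\ t^{-1}e^{t\cL}|u_0|\big\}
\end{equation}
for all $t>0$, where $C=C(N,p,K)$.
\end{Proposition}
\begin{pf}
All constants in this proof depend only on $N$, $p$ and $K$. The first
inequality is \eqref{super} with $f=|u_0|$. For $\varepsilon>0$ put
$$
h(t):=e^{t\cL}(|u_0|+\varepsilon),\qquad s:=h/t,\qquad
D(x,t):=[\nabla u(t)]_t(x).
$$
We claim that
\begin{equation}\label{Dsmall}
D\preceq\min\{1,s^{\gamma/2}\}.
\end{equation}
The bound $D\preceq1$ follows from \eqref{holder}. Suppose that $s=s(x,t)\le1$.
By \eqref{P2}, $|u(\cdot,t)|\preceq st$ on $B(x,2t)$. We compare a directional
derivative with the difference quotient of step $t\sqrt s$ and use
\eqref{holder}. This gives
$|\nabla u(\cdot,t)|\preceq\sqrt s+s^\gamma\preceq s^\gamma$ on $B(x,t)$. Hence,
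for $|y|\le t$,
$$
|\nabla u(x+y,t)-\nabla u(x,t)|\preceq\min\{s^\gamma,(|y|/t)^{2\gamma}\}
\le s^{\gamma/2}(|y|/t)^\gamma ,
$$
which proves \eqref{Dsmall}.

Fix $T>0$ and let $Q$ be the supremum of $D/s$ over $\R^N\times(0,T]$. It is
finite because $s\ge\varepsilon/T$. Let $\delta\in(0,1)$ and
$\nu:=\gamma(p-1)/2$. By \eqref{Dsmall} we have $D^p\preceq\delta^\nu Qs$ where
$s\le\delta$, and $D^p\preceq s/\delta$ where $s>\delta$. So \eqref{power} and
\eqref{P2} give
$$
t\big[|\nabla u(\tau)|^p\big]_\tau\preceq(\delta^{-1}+\delta^\nu Q)\,h(t),
\qquad t/2\le\tau\le t\le T .
$$
The function $W:=e^{\frac t2\cL}u(t/2)$ satisfies
$t|\nabla W|+t^2|\nabla^2W|\preceq h(t)$ by \eqref{P1}, and hence
$t[\nabla W]_t\preceq h(t)$ by \eqref{P2}. Now \eqref{duh} on $[t/2,t]$ and
Lemma~\ref{Lsch} yield
$$
Q\le C(1+\delta^{-1}+\delta^\nu Q).
$$
Choosing $\delta$ with $C\delta^\nu\le1/2$, we obtain a bound for $Q$ that is
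independent of $T$ and $\varepsilon$. It remains to let $T\to\infty$ and
$\varepsilon\to0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T1}-(ii) and (iii)]
Assertion (iii) is contained in Proposition~\ref{Pgrad}. In the rest of the
proof constants depend only on $N$ and $p$. Proposition~\ref{Psuper} with
$f=u_0^\sharp$ and $K=1$ gives $|u(t)|\preceq e^{t\cL}g$. Let
$m:=\|u_0\|_{L^\infty}$. By \eqref{grad2},
$\|\nabla u(m)\|_{L^\infty}^p\le2/(p-1)$. Applying Proposition~\ref{Pgrad} to
$u(m+\cdot)$, we get
$$
(t-m)[\nabla u(t)]_{t-m}\preceq e^{(t-m)\cL}|u(m)|\preceq e^{t\cL}g,\qquad t>m.
$$
For $t\ge2m$, increments of length between $t-m$ and $t$ are controlled by the
triangle inequality and \eqref{P2}. Thus
\begin{equation}\label{Dg}
t[\nabla u(t)]_t\preceq e^{t\cL}g,\qquad t\ge2m,
\end{equation}
and \eqref{upper} follows.

It remains to prove the lower bound in \eqref{two}. Let $u_0\ge0$. We first show
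that there is $c=c(N,p)>0$ such that, for all $a>0$ and $y\in\R^N$,
\begin{equation}\label{peak}
u_0(y)>a\quad\Longrightarrow\quad u(\cdot,a)\ge ca\ \mbox{ on }B(y,2a).
\end{equation}
By translation and \eqref{scale} we may take $y=0$ and $a=1$. Then
$u_0\ge\zeta(\cdot/\varepsilon)$ for small $\varepsilon>0$. Fix
$\theta\in(1/p,1)$ and apply Lemma~\ref{Lgrad}-(ii) with
$\rho(t)=\varepsilon+t^\theta$. The integrand there is at most
$C(\tau^{-(1-\theta)p'}+\tau^{-\theta})$, which is integrable at $0$ and
independent of $\varepsilon$. So there is $t_*=t_*(N,p)\in(0,1/2]$ such that
$u(\cdot,t_*)\ge1/2$ on $B(0,t_*^\theta/2)$. Since $u\ge0$ and
$u(1)\ge e^{(1-t_*)\cL}u(t_*)$, we obtain \eqref{peak}.

Next we add up the contributions of peaks of different heights, by an analytic
form of a stopping time argument. For $k\in\mathbb Z$ let $G_k$ be the union of
the balls $B(y,2^{k+1})$ with $u_0(y)>2^k$, and let $f_k:=2^k{\bf 1}_{G_k}$. If
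$u_0(y)>|x-y|$ and $2^k<u_0(y)\le2^{k+1}$, then $x\in G_k$. Consequently
\begin{equation}\label{layers}
u_0^\sharp\le2\sum_{k\le k_1}f_k,
\end{equation}
where $k_1$ is the largest integer with $2^{k_1}<m$. Fix $k_0\le k_1$ and put
$$
S_k:=\sum_{l=k_0}^ke^{(2^k-2^l)\cL}f_l\quad(k\ge k_0),\qquad S_{k_0-1}:=0 .
$$
Note that $S_k\le2^{k+1}$. We show by induction that $u(2^k)\ge(c/2)S_k$. This is
clear for $k=k_0-1$. Let $k\ge k_0$. On $G_k$, \eqref{peak} gives
$u(2^k)\ge c2^k\ge(c/2)S_k$. Outside $G_k$, the induction hypothesis and
\eqref{duh} give
$$
\frac c2S_k=\frac c2\,e^{2^{k-1}\cL}S_{k-1}
\le e^{2^{k-1}\cL}u(2^{k-1})\le u(2^k).
$$
This completes the induction. For $t\ge m$ it follows that
$$
u(t)\ge e^{(t-2^{k_1})\cL}u(2^{k_1})
\ge\frac c2\sum_{l=k_0}^{k_1}e^{(t-2^l)\cL}f_l .
$$
If $l<k_1$, then $t-2^l\ge t/2$, so $e^{t\cL}f_l\preceq e^{(t-2^l)\cL}f_l$ by
\eqref{P2}. For the top layer we use \eqref{peak} with $a=2^{k_1-1}$. It gives
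$u(a)\ge ca$ on the union $G'$ of the balls $B(y,2a)$ with $u_0(y)>2^{k_1}$.
Every point of $G_{k_1}$ lies within distance $4a$ of such a center $y$, so
${\bf 1}_{G_{k_1}}\preceq e^{a\cL}{\bf 1}_{G'}$. Since $t\ge2a$, two applications
of \eqref{P2} give
$$
e^{t\cL}f_{k_1}\preceq e^{(t+a)\cL}u(a)\preceq e^{(t-a)\cL}u(a)\le u(t).
$$
Letting $k_0\to-\infty$ and using \eqref{layers}, we obtain
$e^{t\cL}u_0^\sharp\preceq u(t)$ for $t\ge m$.
\end{pf}

\section{Decay estimates and regularity in the Besov spaces}
The decay estimates in the Lebesgue spaces follow directly from
Theorem~\ref{T1}.
\vspace{5pt}

\begin{pf}[Proof of Theorem~\ref{T2}-(i) and (ii)]
The estimate \eqref{decay} follows from \eqref{upper}, \eqref{P3} and
$e^{t\cL}g=e^{(t-1)\cL}(P*g)$. For fixed $t>0$ the kernels $P_t$ and $P$ are
comparable, so \eqref{cond} is equivalent to $e^{t\cL}g\in L^r$.

Let $u_0\in L^r\cap W^{1,\infty}$. We apply \eqref{two} and \eqref{lip} to the
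solution with initial function $|u_0|$. At $t=\|u_0\|_{L^\infty}$ this gives
$e^{t\cL}g\le2e^{t\cL}|u_0|^\sharp\preceq e^{t\cL}|u_0|\in L^r$. Thus
\eqref{cond} holds.

Finally, let $u_0\ge0$ and $u(t_0)\in L^r$ for some $t_0>0$. Since
$u(t_0)\in W^{1,\infty}$, \eqref{lip} shows that $u(t)\in L^r$ for all $t>t_0$.
Then \eqref{two} implies \eqref{cond}, which proves (ii).
\end{pf}

In the Besov estimates, the uniform continuity of $\nabla u$ takes the place of
the smallness of $\nabla u$.

\begin{Lemma}\label{Lmod}
Let $u_0,\nabla u_0\in BUC$ and $\|\nabla u_0\|_{L^\infty}\le K$. Let $\omega_0$
be a modulus of continuity of $\nabla u_0$. Then $\nabla u$ has a modulus of
continuity on $\R^N\times[0,\infty)$ that depends only on $N$, $p$, $K$ and
$\omega_0$.
\end{Lemma}
\begin{pf}
The difference quotient $w=(u(\cdot+z)-u)/|z|$ satisfies the hypotheses of
Lemma~\ref{Lmax}-(iii) with $A=pK^{p-1}$. Letting $z\to0$ along rays, we obtain
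\begin{equation}\label{init}
\|\nabla u(t)-\nabla u_0\|_{L^\infty}\le2\omega_0(\sqrt t)+C\sqrt t .
\end{equation}
Let $\tau\le t$ and $0<d:=|x-y|+t-\tau\le1/4$. If $t\ge\sqrt d$, then
$\tau\ge t/2$, and \eqref{holder} gives
$|\nabla u(x,t)-\nabla u(y,\tau)|\le Cd^\gamma$. If $t<\sqrt d$, then
\eqref{init} bounds the same difference by $5\omega_0(d^{1/4})+Cd^{1/4}$.
\end{pf}

In the next proof the coefficient of the linearized equation is frozen in the
kernel, at the very point where the solution is estimated. This form of the
freezing method is used by Chen, Hu and Nguyen \cite{CHN}.

\begin{Proposition}\label{Pbes}
Let $u_0,\nabla u_0\in BUC$, $\|\nabla u_0\|_{L^\infty}\le K$, $q\in[1,\infty]$
and $I=[t_0,t_1]\subset[0,\infty)$. Let $\omega:[0,\infty)\to[0,2K]$ satisfy
$$
|\nabla u(x,t)-\nabla u(y,\tau)|\le\omega(|x-y|+|t-\tau|),\qquad t,\tau\in I,
$$
and assume that
\begin{equation}\label{apriori}
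\sup_{t_0<t\le t_1}\Big(\|u(t)\|_{L^q}+\big\|[\nabla u(t)]_t\big\|_{L^q}\Big)<\infty .
\end{equation}
Put $\mu:=\min\{p,2\}$ and
$$
\varepsilon_k:=\sup_{d>0}\frac{\omega(d)^{\mu-1}}{1+2^kd},\qquad
X_k:=\sup_{t\in I}\|\phi_k*u(t)\|_{L^q}+2^k\int_I\|\phi_k*u(t)\|_{L^q}\,dt .
$$
Then there are positive constants $C$ and $\varepsilon_*$, depending only on $N$,
$p$ and $K$, such that
\begin{equation}\label{maxreg}
\sum_{k\in\mathbb Z}2^kX_k\le C\|u(t_0)\|_{\dot B^1_{q,1}}
+C\sum_{k:\ \varepsilon_k>\varepsilon_*}2^kX_k .
\end{equation}
\end{Proposition}
\begin{pf}
Constants implied by $\preceq$ depend only on $N$, $p$ and $K$. For a constant
vector $b$ with $|b|\le pK^{p-1}$ and for $\sigma\ge0$, let
$$
\Gamma_k(y,\sigma):=[e^{\sigma\cL}\phi_k](y+\sigma b),\qquad
\Theta_k(y):=2^{kN}(1+2^k|y|)^{-N-3}.
$$
The kernel $\Gamma_k(\sigma)$ has mean zero. Scaling and integration by parts in
the Fourier variable give a constant $c>0$ such that, uniformly in $b$,
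\begin{equation}\label{ker}
|\Gamma_k(\sigma)|\preceq e^{-2c2^k\sigma}\Theta_k,\qquad
|\Gamma_k(\sigma)*f|\preceq e^{-2c2^k\sigma}\,\Theta_k*|\phi_k*f| .
\end{equation}
For the second bound one writes
$\Gamma_k*f=(\Gamma_{k-1}+\Gamma_k+\Gamma_{k+1})*\phi_k*f$. The solution
satisfies $\partial_tu-\cL u-b\cdot\nabla u=G$, where
$G:=H(\nabla u)-b\cdot\nabla u$. Hence
\begin{equation}\label{frozen}
\phi_k*u(t)=\Gamma_k(t-t_0)*u(t_0)+\int_{t_0}^t\Gamma_k(t-\tau)*G(\tau)\,d\tau .
\end{equation}

We evaluate \eqref{frozen} at a point $x$ and choose
$b:=\nabla H(\nabla u(x,t))$. On $\{|\xi|\le K\}$ the map $\nabla H$ is H\"older
continuous of order $\mu-1$. So, up to a term independent of $y$,
$G(x-y,\tau)$ equals
$$
\big(\nabla H(\nabla u(x,\tau))-b\big)\cdot\nabla u(x-y,\tau)
+O\big(|\nabla u(x-y,\tau)-\nabla u(x,\tau)|^\mu\big),
$$
and
$$
|\nabla H(\nabla u(x,\tau))-b|\preceq\omega(t-\tau)^{\mu-1}
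\le\varepsilon_k\big(1+2^k(t-\tau)\big).
$$
The term independent of $y$ does not contribute to \eqref{frozen}. After we
apply \eqref{ker}, the vector $b$ no longer appears and we can take the $L^q$
norm in $x$:
\begin{align*}
\|\phi_k*u(t)\|_{L^q}&\preceq e^{-c2^k(t-t_0)}\|\phi_k*u(t_0)\|_{L^q}\\
&\quad+\int_{t_0}^te^{-c2^k(t-\tau)}
\Big(\varepsilon_k2^k\|\phi_k*u(\tau)\|_{L^q}+R_k(\tau)\Big)d\tau,
\end{align*}
where
$$
R_k(\tau):=\int_{\R^N}\Theta_k(y)
\|\nabla u(\cdot-y,\tau)-\nabla u(\tau)\|_{L^{\mu q}}^\mu\,dy .
$$
Young's inequality in time gives
\begin{equation}\label{Xk}
X_k\preceq\|\phi_k*u(t_0)\|_{L^q}+\varepsilon_kX_k+\int_IR_k\,d\tau .
\end{equation}

Next we estimate $R_k$. Since $u(\tau),\nabla u(\tau)\in BUC$, we have
$\nabla u=\sum_l\phi_l*\nabla u$ uniformly. Therefore
$$
\|\nabla u(\cdot-y)-\nabla u\|_{L^{\mu q}}\preceq
(1+2^k|y|)\sum_l\min\{1,2^{l-k}\}\|\phi_l*\nabla u\|_{L^{\mu q}} .
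$$
Let $w_n:=\min\{2^{n\gamma/4},2^{n(1+\mu)/2}\}$. The sequence
$\min\{1,2^n\}w_n^{-1/\mu}$ decays geometrically as $n\to\pm\infty$. H\"older's
inequality for sums thus yields
$$
R_k\preceq\sum_lw_{l-k}\|\phi_l*\nabla u\|_{L^{\mu q}}^\mu
\preceq\sum_lw_{l-k}\|\phi_l*\nabla u\|_{L^\infty}^{\mu-1}\,
2^l\|\phi_l*u\|_{L^q}.
$$
Since $\phi_l$ has mean zero and decays rapidly, the definition of
$\varepsilon_l$ gives
$\|\phi_l*\nabla u\|_{L^\infty}^{\mu-1}\preceq\varepsilon_l$. Now \eqref{Xk}
becomes
\begin{equation}\label{Xk2}
X_k\preceq\|\phi_k*u(t_0)\|_{L^q}+\sum_lw_{l-k}\,\varepsilon_lX_l .
\end{equation}

To absorb the last term we need a sum that is known to be finite. For all $y$,
$$
\|\nabla u(\cdot-y,t)-\nabla u(t)\|_{L^q}
\le2\min\{1,(|y|/t)^\gamma\}\big\|[\nabla u(t)]_t\big\|_{L^q},
$$
and so
\begin{equation}\label{block}
\|\phi_k*u(t)\|_{L^q}\preceq
2^{-k}\min\{1,(2^kt)^{-\gamma}\}\big\|[\nabla u(t)]_t\big\|_{L^q}.
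\end{equation}
By \eqref{apriori} and \eqref{block}, $X_k=O(\min\{1,2^{-\gamma k}\})$. For $L>0$
put $a_k:=\min\{2^k,L2^{k\gamma/2}\}$. Then $\sum_ka_kX_k<\infty$. We have
$a_k\le2^{k-l}a_l$ for $k\ge l$ and $a_k\le2^{-(l-k)\gamma/2}a_l$ for $k\le l$.
Hence $\sum_ka_kw_{l-k}\preceq a_l$ uniformly in $L$, and \eqref{Xk2} gives
$$
\sum_ka_kX_k\le C_0\|u(t_0)\|_{\dot B^1_{q,1}}+C_0\sum_l\varepsilon_la_lX_l .
$$
Take $\varepsilon_*:=1/(2C_0)$ and absorb the terms with
$\varepsilon_l\le\varepsilon_*$. In the other terms use
$\varepsilon_l\le(2K)^{\mu-1}$. Letting $L\to\infty$, we obtain \eqref{maxreg}.
\end{pf}

As in \cite{Iw}, we treat a bounded time interval first, and then use the fact
that the solution eventually becomes small.
\vspace{5pt}

\begin{pf}[Proof of Theorem~\ref{T3}-(i)]
Let $q\in[r,\infty]$, so that $u_0\in B^1_{q,1}$. We claim that, for every
$T>0$,
\begin{equation}\label{local}
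\sum_k2^kX_k<\infty\qquad\mbox{with }I=[0,T].
\end{equation}
For the modulus given by Lemma~\ref{Lmod} we have $\varepsilon_k\to0$ as
$k\to\infty$. So the last sum in \eqref{maxreg} involves only $k\le k_*$, where
$k_*=k_*(N,p,K,\omega_0)$. By \eqref{D},
$X_k\preceq(1+2^kT)\|u_0\|_{L^q}$. Therefore, provided that \eqref{apriori}
holds,
\begin{equation}\label{local2}
\sum_k2^kX_k\le C(N,p,K,\omega_0,T)\,\|u_0\|_{B^1_{q,1}} .
\end{equation}

If $q=\infty$, then \eqref{apriori} follows from \eqref{D}. If $q<\infty$, put
$u_{0,n}:=\zeta(\cdot/n)u_0$. These functions are bounded in $B^1_{q,1}$ and
converge uniformly to $u_0$. Their gradients have a common bound and a common
modulus of continuity. Since $u_{0,n}$ has compact support, \eqref{D} shows that
the corresponding solution satisfies
$$
[\nabla u_n(t)]_t(x)\le C_n(1+|x|)^{-N-1},\qquad t>0 .
$$
Thus $u_n$ satisfies \eqref{apriori}, and \eqref{local2} holds for $u_n$
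uniformly in $n$. Since $u_n\to u$ uniformly, Fatou's lemma proves
\eqref{local}.

By \eqref{local}, $u\in L^1(0,T;\dot B^2_{q,1})$ and $\nabla u(t)$ is bounded in
$L^q$ on $[0,T]$. Then \eqref{mild} gives $u\in C([0,T];L^q)$. By \eqref{local}
again, the series defining $\|u(t)\|_{\dot B^1_{q,1}}$ converges uniformly in
$t$, so $u\in C([0,T];B^1_{q,1})$.

Let $a:=N(1/r-1/q)$. By \eqref{D} and \eqref{P3},
$$
\|u(t)\|_{L^q}+t\big\|[\nabla u(t)]_t\big\|_{L^q}\preceq t^{-a},\qquad t>0 .
$$
This completes the proof of \eqref{B1}. Together with \eqref{block} it also
gives $\|\phi_k*u(t)\|_{L^q}\preceq t^{-a}\min\{1,(2^kt)^{-1-\gamma}\}$, whence
$\|u(t)\|_{\dot B^1_{q,1}}\preceq t^{-a-1}$. Now apply Proposition~\ref{Pbes} on
$I=[T,2T]$ with the constant function
$\omega=2\sup_{t\in I}\|\nabla u(t)\|_{L^\infty}$. By \eqref{grad2}, the last sum
in \eqref{maxreg} is empty for large $T$. Hence
$$
\int_T^{2T}\|u(t)\|_{\dot B^2_{q,1}}\,dt\preceq T^{-a-1}
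$$
for all large $T$. Summation over dyadic $T$ gives \eqref{B2}.
\end{pf}

\section{Asymptotic behavior}
The remaining assertions for $\alpha=1$ follow from a single statement. We split
the integral in \eqref{mild} at $t/2$, as in \cite[Section~4]{IK}.
Lemma~\ref{Lsch} makes bounds on second derivatives unnecessary.

\begin{Proposition}\label{Pasy}
Assume \eqref{cond} with $r<\infty$. Put $\varrho:=\max\{1,r/p\}$, and assume that
$F:=|\nabla u|^p$ belongs to $L^1(0,\infty;L^\varrho)$. Then \eqref{A1} holds if
$r\le p$, and \eqref{A2} holds if $r>p$.
\end{Proposition}
\begin{pf}
Let $q\in[\varrho,\infty]$, $j\in\{0,1\}$ and $a:=N(1/\varrho-1/q)+j$. Write
$$
u(t)-e^{t\cL}u_0=\Big(\int_0^{t/2}+\int_{t/2}^t\Big)e^{(t-\tau)\cL}F(\tau)\,d\tau
=:I_1(t)+I_2(t).
$$

We begin with $I_2$. Let $h(t):=e^{t\cL}g$. For large $t$ and $\tau\in[t/2,t]$,
it follows from \eqref{Dg}, \eqref{power} and \eqref{P2} that
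$$
t[F(\tau)]_\tau\preceq t^{1-p}h(t)^p\preceq t^{1-p}e^{t\cL}\big(h(t)^p\big).
$$
By Lemma~\ref{Lsch}, $t^j|\nabla^jI_2(t)|\preceq t^{1-p}e^{t\cL}(h(t)^p)$. Since
$p\varrho\ge r$, the norm $\|h(t)\|_{L^{p\varrho}}$ is bounded for $t\ge2$. So
\eqref{P3} gives
\begin{equation}\label{I2}
t^a\|\nabla^jI_2(t)\|_{L^q}\preceq t^{1-p}\to0 .
\end{equation}

If $r>p$, then $1<\varrho<\infty$, and $\|e^{t\cL}f\|_{L^\varrho}\to0$ for each
$f\in L^\varrho$ by density. By \eqref{P3} and dominated convergence,
$$
t^a\|\nabla^jI_1(t)\|_{L^q}\preceq
\int_0^\infty\|e^{\frac t4\cL}F(\tau)\|_{L^\varrho}\,d\tau\to0 .
$$
With \eqref{I2} this proves \eqref{A2}.

If $r\le p$, then $\varrho=1$, and scaling gives
\begin{align*}
t^a\|\nabla^j[I_1(t)-MP_t]\|_{L^q}
&\le\int_0^{t/2}\!\!\int_{\R^N}F(y,\tau)
\big\|\nabla^j[P_{1-\tau/t}(\cdot-y/t)-P]\big\|_{L^q}\,dy\,d\tau\\
&\quad+\|\nabla^jP\|_{L^q}\int_{t/2}^\infty\|F(\tau)\|_{L^1}\,d\tau .
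\end{align*}
The norm in the first integral is bounded for $\tau\le t/2$, and it tends to
zero for fixed $(y,\tau)$. Hence the right-hand side tends to zero. With
\eqref{I2} this proves \eqref{A1}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T2}-(iii)]
Here $g\in L^1$. Integrating \eqref{mild} and using \eqref{upper}, we get
$$
\int_{\R^N}u_0\,dx+\int_0^t\|F(\tau)\|_{L^1}\,d\tau=\int_{\R^N}u(x,t)\,dx
\le C\|g\|_{L^1}.
$$
So $M<\infty$ and $\int u(x,t)\,dx\to C_*$. Proposition~\ref{Pasy} gives
\eqref{A1}. The scaling argument used there for $I_1$ also shows that
$$
t^{N(1-\frac1q)+j}\Big\|\nabla^j\Big[e^{t\cL}u_0-P_t\int_{\R^N}u_0\,dx\Big]
\Big\|_{L^q}\to0 .
$$
This proves \eqref{poisson}. For $u_0\ge0$, the bounds on $C_*$ follow by
integrating \eqref{two}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T3}-(ii)]
Condition \eqref{cond} holds by Theorem~\ref{T2}-(i). By \eqref{B1},
$\|F(t)\|_{L^\varrho}=\|\nabla u(t)\|_{L^{p\varrho}}^p\preceq(1+t)^{-p}$, which
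is integrable. Thus Proposition~\ref{Pasy} applies.
\end{pf}

\section{Growth of mass in the subcritical case}
Let $\alpha\in(1,2)$ and $0\le u_0\in L^1\cap W^{1,\infty}$. We use the following
known facts (see \cite[Theorem~2.1 and Section~3]{KW} and \cite{DI,I}). The
problem \eqref{HJ} has a unique global mild solution $u\ge0$, which is bounded in
$W^{1,\infty}$. For $t>0$ it is $C^1$ in $(x,t)$ and $C^2$ in $x$; in particular
it is admissible. Moreover $u\in C([0,\infty);L^1)$, the function
$t^{1/\alpha}\|\nabla u(t)\|_{L^1}$ is bounded on bounded intervals, and
\begin{equation}\label{massid}
\|u(t)\|_{L^1}=\|u_0\|_{L^1}+\int_0^t\|\nabla u(\tau)\|_{L^p}^p\,d\tau .
\end{equation}
The linear semigroup satisfies
$\|\nabla e^{-t\Lambda^\alpha}f\|_{L^1}\preceq t^{-1/\alpha}\|f\|_{L^1}$.
\vspace{5pt}

\begin{pf}[Proof of Theorem~\ref{T4}-(i)]
The function $m(t):=\|u(t)\|_{L^\infty}$ is continuous and nonincreasing. We
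first show that $m(t)\to0$. Suppose instead that $m(t)\ge4a>0$ for all $t$. Since
$u_0$ vanishes at infinity, we have $u_0\le w:=a+m(0)\zeta(\cdot/R)$ for all large
$R$. As $p\ge\alpha$, there is $C_1>0$ with $E[w]\ge-C_1R^{-\alpha}$ for $R\ge1$.
Lemma~\ref{Lmax}-(ii) gives $u(t)\le w+C_1tR^{-\alpha}$. Hence, for large $t$,
$$
u(x,t)\le2a\qquad\mbox{if }|x|\ge R(t):=(C_1t/a)^{1/\alpha}.
$$
So $u(t)$ attains its maximum at a point $x_t$ with $|x_t|<R(t)$, and there
$$
\partial_tu(x_t,t)=-\Lambda^\alpha u(x_t,t)
\le-c_{N,\alpha}\int_{|y|>2R(t)}\frac{2a}{|y|^{N+\alpha}}\,dy=-\frac{c_1}t
$$
with $c_1>0$. Since $m(t)-m(t-\delta)\le u(x_t,t)-u(x_t,t-\delta)$, the upper
left Dini derivative of $m$ is at most $-c_1/t$. Thus $m(t)+c_1\log t$ is
eventually nonincreasing, which is impossible.

Lemma~\ref{Lgrad}-(i), applied from time $t/2$, gives
$\|\nabla u(t)\|_{L^\infty}^p\preceq m(t/2)/t$. Therefore
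\begin{equation}\label{eps}
\varepsilon(t):=t^{1-\frac1\alpha}\|\nabla u(t)\|_{L^\infty}^{p-1}
\preceq m(t/2)^{1/p'}\,t^{\frac1p-\frac1\alpha}\to0 .
\end{equation}
Let $\delta>0$ and $t_0\ge1$. Since $u(t_0)\in W^{1,1}$, the integral equation
gives, for $t\ge t_0$,
$$
\|\nabla u(t)\|_{L^1}\le C(t_0)\,t^{-\frac1\alpha}
+C\int_{t_0}^t(t-\tau)^{-\frac1\alpha}\varepsilon(\tau)\tau^{\frac1\alpha-1}
\|\nabla u(\tau)\|_{L^1}\,d\tau .
$$
We have $\int_0^t(t-\tau)^{-1/\alpha}\tau^{\delta-1}d\tau
=C_\delta t^{\delta-1/\alpha}$. So the finite quantity
$Y:=\sup_{t_0\le t\le T}t^{1/\alpha-\delta}\|\nabla u(t)\|_{L^1}$ satisfies
$$
Y\le C(t_0)+CC_\delta\,Y\sup_{\tau\ge t_0}\varepsilon(\tau).
$$
By \eqref{eps} we can fix $t_0$ so that the last term is at most $Y/2$. Letting
$T\to\infty$, we find that $\|\nabla u(t)\|_{L^1}=O(t^{\delta-1/\alpha})$. Hence
\begin{equation}\label{Lp}
\|\nabla u(t)\|_{L^p}^p=O\big(\varepsilon(t)\,t^{\delta-1}\big)
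\qquad\mbox{for every }\delta>0 .
\end{equation}

By \eqref{massid} and \eqref{Lp}, $\|u(t)\|_{L^1}=O(t^\delta)$. The graph of
$u(t)$ lies above a cone of height $m(t)$ and slope
$\|\nabla u(t)\|_{L^\infty}$, so
$$
m(t)^{N+1}\preceq\|u(t)\|_{L^1}\|\nabla u(t)\|_{L^\infty}^N=O(t^{\delta-N/p}).
$$
Taking $\delta<N/p$ and returning to \eqref{eps}, we get
$\varepsilon(t)=O(t^{-\nu})$ for some $\nu>0$. Now \eqref{Lp} with $\delta<\nu$
shows that $C_*<\infty$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T4}-(ii)]
Fix $\theta\in(1/\alpha,1/p)$ and put $\rho(t):=(t+T)^\theta$. Since
$(1-\theta)p'>1$ and $\theta\alpha>1$, we can choose $T=T(N,p,\alpha)$ so that the
integral in Lemma~\ref{Lgrad}-(ii) is at most $1/2$ for all $t$. Let
$R_0:=T^\theta$. After a translation, $u_0\ge\zeta(\cdot/R_0)$. The lemma gives
$u(\cdot,t)\ge1/2$ on $B(0,\rho(t)/2)$ for all $t>0$, and both assertions follow.
\end{pf}

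\end{document}
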